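\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\oj}{\overline{\jmath}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tP}{\tilde P}
\newcommand{\tF}{\tilde F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Spacetime coverings and the c-completion]{Spacetime coverings and the c-completion: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
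Let $M=V/G$ be a strongly causal quotient of a spacetime $V$ by a free and properly discontinuous isometric action. Ak\'e and Herrera found sufficient conditions for the extended projection to present the c-completion of $M$ as a topological quotient of that of $V$. All of them require the action to be finitely chronological. We give conditions which are necessary and sufficient, with no finiteness, separation or first order assumption. For the future completion we also obtain an exact criterion, and a double covering shows that the absence of divergent lifts is not necessary. Finally, we study spatial quotients of Robertson--Walker spacetimes. The c-completion commutes with all of them when the conformal time is finite, and with all the conical ones, cosmic strings included. For infinite conformal time and a hyperbolic fibre, it does so exactly when $G$ is convex cocompact.
\end{abstract}

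\maketitle
\tableofcontents

\section{Introduction}

A holographic description of gravity needs a boundary on which the dual theory can live. The conformal boundary serves when it exists, but it depends on an embedding which many spacetimes do not have. The causal boundary of Geroch, Kronheimer and Penrose \cite{GKP} uses only the chronological relation. After the contributions of Szabados \cite{Sz} and Marolf and Ross \cite{MR}, among others, Flores, Herrera and S\'anchez \cite{FHS} gave it the form used here. A strongly causal spacetime $X$ has a future completion $\hat X$, a past completion $\check X$ and a c-completion $\overline X$, each with its chronological topology.

Cosmic strings, cosmological models with nontrivial spatial topology and many black holes are best described as quotients $M=V/G$ of a simpler spacetime. One would like to complete $V$ first and take the quotient afterwards. Harris \cite{H} began the study of this question. He obtained a positive answer for future completions with spacelike boundaries, and showed that the extended projection $\hat\pi:\hat V\to\hat M$ may be discontinuous.

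The most general results known to us are those of Ak\'e and Herrera \cite{AH}. Let $\hat V/\hat G$ be the space of fibres of $\hat\pi$, and $\hat\jmath:\hat V/\hat G\to\hat M$ the induced bijection. They proved that $\hat\jmath$ is open, and that it is continuous if no sequence has \emph{divergent lifts}. They obtained the converse when the limit operator of $\hat M$ is \emph{of first order up to a subsequence} (UTS). For the c-completion they defined a map $\opi:\oV\to\oM$, and gave three sets of hypotheses under which the induced map $\oj:\oV/G\to\oM$ is a homeomorphism and a chronological isomorphism \cite[Theorem 1.2]{AH}. Each set excludes either divergent lifts or lightlike boundary points. Each also requires $(V,G)$ to be \emph{finitely chronological}: the set $\{g\in G:p\ll gq\}$ must be finite for all $p,q\in V$.

This leaves two problems. One is whether the first order hypothesis can be removed. The other is what happens without finite chronology, which already fails for the universal covering of a straight cosmic string. Our aim is to solve both.

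\smallskip

The paper is organized as follows. Section \ref{sec:prel} collects the background. It singles out the \emph{regular} sequences, whose terms converge as sets. Every sequence has a regular subsequence, and the topological limits of a regular sequence can be described exactly. Section \ref{sec:partial} deals with the future completion. Together with the example in Section \ref{sec:example}, it gives:

\begin{thm}\label{thm:1}
Let $\pi:V\to M$ be a spacetime covering projection.
\begin{itemize}
\item[(i)] The map $\hat\jmath$ is a homeomorphism if and only if the following holds. Whenever $\tP\in\hat L(\{\tP_n\})$ and $\{\pi(\tP_n)\}$ is regular with limit $A$, the point $\pi(\tP)$ lies in the closure in $\hat M$ of the set of maximal IPs of $A$.
\item[(ii)] The closure cannot be omitted. There is a double covering of a flat, stably causal surface which has a sequence with divergent lifts, and for which both $\hat\jmath$ and $\oj$ are homeomorphisms.
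\end{itemize}
\end{thm}

Thus the converse in \cite[Theorem 1.1(ii)]{AH} is false without the first order hypothesis.

Section \ref{sec:total} treats the c-completion. A point $(P,F)$ is \emph{two-sided} if $P\ne\emptyset\ne F$, and \emph{one-sided} otherwise. A \emph{diamond} is a set $D(x,y)=\{(P,F):x\in P,\ y\in F\}$. We work with any \emph{extension} of $\pi$ (Definition \ref{def:ext}); this covers the map of \cite{AH} whenever that map is well defined. Our main result is the following.

\begin{thm}\label{thm:2}
Let $\pi:V\to M$ be a spacetime covering projection and $\opi:\oV\to\oM$ an extension. Consider the conditions:
\begin{itemize}
\item[(ND)] If $\tilde z\in L(\tilde\sigma)$ is one-sided and $\sigma=\opi(\tilde\sigma)$ is regular, then $\opi(\tilde z)\in\cl L(\sigma)$.
\item[(FC)] For every diamond $W\subset\oM$ and every $z\in W$, each countable open cover of $\opi^{-1}(W)$ has finitely many members whose images cover a neighbourhood of $z$.
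\end{itemize}
Then:
\begin{itemize}
\item[(i)] $\oj$ is continuous if and only if {\rm (ND)} holds.
\item[(ii)] Suppose that $\opi$ is continuous, or that $\opi(\tP,\tF)=(\pi(\tP),\pi(\tF))$ on $\oV$. Then $\oj$ is surjective and open if and only if {\rm (FC)} holds.
\end{itemize}
In particular, $\oj$ is a homeomorphism and a chronological isomorphism between $\oV/G$ and $\oM$ if and only if {\rm (ND)} and {\rm (FC)} hold.
\end{thm}

The no-divergence condition (ND) is weaker than the absence of divergent lifts in two ways: it involves a closure, and it ignores two-sided limits. Section \ref{sec:example} and Example \ref{ex:string} show that both differences matter.

The finite covering condition (FC) is the exact substitute for finite chronology. It is modelled on the bi-quotient maps of general topology and their countable and relative variants \cite{Mi1,Mi2}. The classical comparison of these with quotient maps assumes a Hausdorff target. Here a sequence may have infinitely many limits, and (FC) says nothing directly about a prescribed one. We reach that limit by minimizing the volume of pasts and futures.

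In Section \ref{sec:RW} we evaluate both conditions for Robertson--Walker spacetimes. Up to a conformal factor these are products $I\times\Sigma$, where $I$ is the open interval of conformal time.

\begin{thm}\label{thm:3}
Let $\tilde\Sigma\to\Sigma=\tilde\Sigma/G$ be a regular covering of connected Riemannian manifolds, not necessarily complete. Let $V=I\times\tilde\Sigma$ and $M=I\times\Sigma$.
\begin{itemize}
\item[(i)] The formula $\opi(\tP,\tF)=(\pi(\tP),\pi(\tF))$ defines an extension, and $\oj$ is an open bijection and a chronological isomorphism.
\item[(ii)] $\oj$ is a homeomorphism if $I$ is bounded, if $\Sigma$ has finite diameter, or if $\tilde\Sigma\to\Sigma$ is the cone over a Riemannian covering.
\item[(iii)] Let $I$ be unbounded. If $\tilde\Sigma$ is Euclidean space, $\oj$ is a homeomorphism if and only if $G$ is trivial or cocompact. If $\tilde\Sigma$ is complete and simply connected with sectional curvature at most $-1$, $\oj$ is a homeomorphism if and only if $G$ is convex cocompact.
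\end{itemize}
\end{thm}

For bounded $I$, \cite[Theorem 6.2]{AH} assumes finite chronology, closed orbits and a locally compact Cauchy completion. For groups acting on the fibre, (ii) removes all three assumptions. Parts (ii) and (iii) together settle all the spatial quotients of the classical spherical, flat and hyperbolic models.

\section{Preliminaries}\label{sec:prel}

\subsection{Limit operators and their topologies}

A \emph{limit operator} on a set $Y$ assigns to each sequence $\sigma$ a subset $L(\sigma)\subset Y$, with $L(\sigma)\subset L(\kappa)$ for every subsequence $\kappa$. A set $C$ is declared closed if $L(\sigma)\subset C$ for all sequences $\sigma$ in $C$. In this topology $\sigma$ converges to every point of $L(\sigma)$, and possibly to others \cite{FHS2}. Our operators satisfy $L(z,z,\dots)=\{z\}$, so points are closed. The next lemma extends \cite[Lemma 2.2]{AH}, where $L(\sigma)$ is finite.

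\begin{lemma}\label{lem:limits}
If $L(\kappa)=L(\sigma)$ for every subsequence $\kappa$ of $\sigma$, then the set of topological limits of $\sigma$ is $\cl L(\sigma)$.
\end{lemma}

\begin{proof}
The set of limits of a sequence is closed, so it contains $K=\cl L(\sigma)$. Let $z\notin K$. Then $z$ occurs only finitely often in $\sigma$, and we delete those terms. Let $C$ be the union of $K$ and the remaining terms. Any sequence in $C$ has a subsequence which lies in $K$, is constant, or is a subsequence of $\sigma$. In each case $L$ sends that subsequence into $C$. So $C$ is closed. As $z\notin C$, the sequence $\sigma$ does not converge to $z$.
\end{proof}

\subsection{The c-completion and its regular sequences}

We follow \cite{FHS}. Let $X$ be a strongly causal spacetime. A \emph{past set} is a set $A=I^-(A)$, possibly empty. An \emph{IP} is a nonempty past set in which any two points have a common chronological successor. Equivalently, it is the past of a \emph{chain} $x_1\ll x_2\ll\cdots$, which is said to generate it. We write $\Max A$ for the set of maximal IPs contained in $A$. By Zorn's lemma, every IP in $A$ lies in one of them. The set $\hat X$ of all IPs carries the limit operator
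\[
P\in\hat L(\{P_n\})\iff P\subset\LI(P_n)\ \text{ and $P$ is a maximal IP in }\LS(P_n),
\]
where $\LI$ and $\LS$ are the set-theoretic lower and upper limits. IFs, $\check X$ and $\check L$ are defined dually.

Put $\downarrow F=I^-(\{x:x\ll y\text{ for all }y\in F\})$, and define $\uparrow P$ dually. An IP $P$ and an IF $F$ are \emph{S-related}, $P\sim_SF$, if $P\in\Max(\downarrow F)$ and $F\in\Max(\uparrow P)$. An IP or IF with no partner is declared S-related to $\emptyset$. The c-completion $\overline X$ is the set of S-related pairs, with $(P,F)\ll(P',F')$ if $F\cap P'\neq\emptyset$. Its limit operator is defined as follows: $(P,F)\in L(\{(P_n,F_n)\})$ if $P\in\hat L(\{P_n\})$ when $P\neq\emptyset$, and $F\in\check L(\{F_n\})$ when $F\ne\emptyset$. For a two-sided point, maximality is automatic \cite[Lemma 3.15]{FHS}:
\begin{equation}\label{eq:two}
(P,F)\in L(\{(P_n,F_n)\})\iff P\subset\LI(P_n)\ \text{ and }\ F\subset\LI(F_n).
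\end{equation}

\begin{lemma}\label{lem:diamonds}
Diamonds are open. If $z=(P,F)$ is two-sided and the chains $\{x_k\}$, $\{y_k\}$ generate $P$, $F$, then the sets $D_k=D(x_k,y_k)$ form a decreasing neighbourhood base at $z$.
\end{lemma}

\begin{proof}
If $L(\sigma)$ meets a diamond, then $\sigma$ is eventually in it. Hence its complement is closed. If an open set $U\ni z$ contained no $D_k$, we could choose $z_k\in D_k\setminus U$. Then $z\in L(\{z_k\})$ by \eqref{eq:two}, although the complement of $U$ is closed.
\end{proof}

\begin{defi}
A sequence $\{P_n\}$ of past sets is \emph{regular, with limit} $A$, if
\[
I^-(\LI(P_n))=I^-(\LS(P_n))=A.
\]
The definition for future sets is dual. A sequence in $\overline X$ is regular, with limit $(A,B)$, if its two sequences of components are regular with limits $A$ and $B$.
\end{defi}

This type of convergence and its compactness are well known; see \cite{FH,CFH,Mu}. We recall the argument.

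\begin{lemma}\label{lem:regular}
Every sequence has a regular subsequence. If $\{P_n\}$ is regular with limit $A$, then so are its subsequences, and $\hat L(\{P_n\})=\Max A$. Hence Lemma \ref{lem:limits} applies to the regular sequences of $\hat X$ and of $\overline X$.
\end{lemma}

\begin{proof}
Let $S\subset X$ be countable and dense. By a diagonal argument, pass to a subsequence such that each $s\in S$ is eventually inside or eventually outside $P_n$. If $x\ll y\in\LS(P_n)$, take $s\in S$ with $x\ll s\ll y$. Then $s\in\LI(P_n)$, which proves regularity. Passing to a subsequence enlarges $\LI$ and shrinks $\LS$, so it preserves the limit. Finally, $A\subset\LI(P_n)$, and every IP contained in $\LS(P_n)$ is contained in $A$.
\end{proof}

\subsection{Spacetime covering projections}

Throughout, $G$ acts freely and properly discontinuously on $V$ by isometries preserving the time orientation, and $M=V/G$ is strongly causal. Then $V$ is strongly causal as well \cite[Proposition 1.3]{H}, and $\pi:V\to M$ is called a \emph{spacetime covering projection}.

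Timelike curves, and hence chains, can be projected and lifted. Therefore $\hat\pi(\tP)=\pi(\tP)$ defines a surjection $\hat V\to\hat M$. We call $\tP$ a \emph{lift} of $P=\pi(\tP)$; then $\pi^{-1}(P)=\bigcup_g g\tP$. As in \cite{AH}, $\hat V/\hat G$ and $\oV/G$ denote the spaces of fibres of $\hat\pi$ and $\opi$, with the quotient topology. A fibre may contain several orbits.

\section{Partial completions under the group action}\label{sec:partial}

We first recall that limits in $\hat M$ can be lifted. This is contained in \cite[Lemma 3.3 and Proposition 3.4]{AH}.

\begin{lemma}\label{lem:lift}
Let $\tP_n$ be lifts of $P_n$, and let $P\in\hat L(\{P_n\})$. There are indices $n_1<n_2<\cdots$, elements $g_k\in G$ and a lift $\tP$ of $P$ with $\tP\in\hat L(\{g_k\tP_{n_k}\})$. In particular, $\hat\jmath$ is open.
\end{lemma}

\begin{proof}
Lift a chain generating $P$ to a chain $\{p_k\}$. Choose increasing $n_k$, and $g_k\in G$, with $p_k\in g_k\tP_{n_k}$. Pass to a regular subsequence. Its limit $\tilde A$ contains $I^-(\{p_k\})$, and so does some $\tP\in\Max\tilde A$. Then $P\subset\pi(\tP)\subset\LS(P_n)$, and $\pi(\tP)=P$ by maximality. It follows that a subset of $\hat M$ with closed preimage is closed.
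\end{proof}

The next two items are stated so that they also apply in Section \ref{sec:total}. Let $f$ be a map $\hat V\to\hat M$ or $\oV\to\oM$, and write $L$ for the relevant operators.

\begin{defi}
A \emph{divergence} of $f$ at $\tilde z$ is a sequence $\tilde\sigma$ such that $\tilde z\in L(\tilde\sigma)$, the sequence $\sigma=f(\tilde\sigma)$ is regular, and $f(\tilde z)\notin L(\sigma)$. It is \emph{essential} if $f(\tilde z)\notin\cl L(\sigma)$.
\end{defi}

Passing to a subsequence of a divergence gives a divergence, and does not change whether it is essential.

\begin{prop}\label{prop:cont}
The map $f$ is continuous if and only if it has no essential divergence.
\end{prop}

\begin{proof}
If $f$ is continuous and $\tilde z\in L(\tilde\sigma)$, then $\sigma$ converges to $f(\tilde z)$. For regular $\sigma$, Lemma \ref{lem:limits} gives $f(\tilde z)\in\cl L(\sigma)$.

Conversely, let $C$ be closed, let $\tilde\sigma$ be a sequence in $f^{-1}(C)$, and let $\tilde z\in L(\tilde\sigma)$. We may assume that $\sigma$ is regular. Then $f(\tilde z)\in\cl L(\sigma)\subset C$, so $f^{-1}(C)$ is closed.
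\end{proof}

\begin{rem}
A sequence in $\hat M$ has \emph{divergent lifts} \cite[Definition 3.6]{AH} if two of its lifts have $\hat L$-limits $\tP$ and $\tP'$ with $\pi(\tP)\subsetneq\pi(\tP')$. Such a sequence exists exactly when $\hat\pi$ has a divergence. In one direction, pass to a regular subsequence. In the other, apply Lemma \ref{lem:lift} to an element of $\Max A$ which strictly contains $\pi(\tP)$.

The first order UTS hypothesis says that every sequence has a subsequence whose topological limits are all $\hat L$-limits. By Lemma \ref{lem:limits}, this means that $\hat L(\sigma)$ is closed for every regular $\sigma$. Every divergence is then essential, and we recover \cite[Theorem 1.1(ii)]{AH}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:1}}
The bijection $\hat\jmath$ is open by Lemma \ref{lem:lift}, and it is continuous exactly when $\hat\pi$ is. So (i) follows from Proposition \ref{prop:cont} and Lemma \ref{lem:regular}. Part (ii) is Proposition \ref{prop:example} below. \qed

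\section{The c-completion under the group action}\label{sec:total}

\subsection{The point set level}

\begin{defi}\label{def:ext}
An \emph{extension} of $\pi$ is a map $\opi:\oV\to\oM$ with the following properties.
\begin{itemize}
\item[(E1)] If $\opi(\tP,\tF)=(P,F)$, then $P=\pi(\tP)$ when $\tP\neq\emptyset$, and $F=\pi(\tF)$ when $\tF\ne\emptyset$.
\item[(E2)] Every two-sided point of the image is the image of a two-sided point.
\end{itemize}
It is \emph{componentwise} if $\opi(\tP,\tF)=(\pi(\tP),\pi(\tF))$ for all $(\tP,\tF)\in\oV$.
\end{defi}

The map of \cite[Definition 4.4]{AH} differs from the componentwise formula in one situation. If a one-sided point and a two-sided point of $\oV$ have components with the same projection, the first is sent to the projection of the second. Whenever that map is well defined, it is therefore an extension. The existence of an extension is a separate point set question. We meet it in Propositions \ref{prop:fc} and \ref{prop:static}.

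\begin{lemma}\label{lem:points}
Let $\opi$ be an extension.
\begin{itemize}
\item[(a)] If $(P,\emptyset)\in\oM$ and $\tP$ is a lift of $P$, then $(\tP,\emptyset)\in\oV$ and $\opi(\tP,\emptyset)=(P,\emptyset)$. The dual statement also holds.
\item[(b)] If $\opi$ is surjective, then for each $(P,F)\in\oM$ there is $(\tP,\tF)\in\oV$ with $\pi(\tP)=P$ and $\pi(\tF)=F$. All its translates are mapped to $(P,F)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $\tF$ with $(\tP,\tF)\in\oV$. The image of this point has first component $P$, so it is $(P,\emptyset)$. By (E1), $\tF=\emptyset$. Part (b) follows from (a) for one-sided points, and from (E1) and (E2) for two-sided ones.
\end{proof}

\subsection{The chronological level}

Two classes of $\oV/G$ are chronologically related if they have related representatives. The following is statement (CH) of \cite[Theorem 1.2]{AH}, for our class of maps.

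\begin{prop}\label{prop:chron}
If $\opi$ is a surjective extension, then $\oj$ is a chronological isomorphism.
\end{prop}

\begin{proof}
By (E1), $\opi$ preserves $\ll$. Conversely, let $x\in F\cap P'$, and lift $(P,F)$ and $(P',F')$ as in Lemma \ref{lem:points}(b). Some $p\in\tF$ projects to $x$, and $p\in g\tP'$ for some $g$. Hence $(\tP,\tF)\ll(g\tP',g\tF')$.
\end{proof}

\subsection{The topological level}

\begin{prop}\label{prop:ND}
An extension is continuous if and only if it satisfies {\rm (ND)}.
\end{prop}

\begin{proof}
By (E1), the inclusions in \eqref{eq:two} pass to the projections. So there is no divergence at a two-sided point of $\oV$. Now apply Proposition \ref{prop:cont}.
\end{proof}

We turn to openness. Preimages of diamonds are open if $\opi$ is continuous. They are also open if $\opi$ is componentwise, because then $\opi^{-1}(D(x,y))$ is the union of the diamonds $D(p,q)$ with $\pi(p)=x$ and $\pi(q)=y$.

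\begin{prop}\label{prop:FC}
Let $\opi$ be an extension for which preimages of diamonds are open. Then $\oj$ is surjective and open if and only if {\rm (FC)} holds.
\end{prop}

\begin{proof}
For a two-sided point $z$, let $\{D_k\}$ be the base of Lemma \ref{lem:diamonds}.

\emph{Necessity.} Let $z\in W$, and let $\{U_j\}$ be an open cover of $\opi^{-1}(W)$ for which (FC) fails. By surjectivity, $z\in\opi(U_j)$ for some $j$, say $j=1$. Choose
\[
z_n\in D_n\setminus\opi(U_1\cup\dots\cup U_n),
\qquad\text{and put}\quad O=W\setminus\{z_n:n\geq1\}.
\]
The set $O$ contains $z$. It is not open, since $z_n\to z$. On the other hand, $\opi(U_j)$ contains no $z_n$ with $n\geq j$, so
\[
\opi^{-1}(O)=\bigcup_j\Big(U_j\cap\opi^{-1}\big(W\setminus\{z_n:n<j\}\big)\Big).
\]
Each $W\setminus\{z_n:n<j\}$ is an open set of two-sided points, hence a union of diamonds. Thus $\opi^{-1}(O)$ is open, which contradicts the openness of $\oj$.

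\emph{Sufficiency.} Applied to the cover $\{\oV\}$, condition (FC) shows that all two-sided points are in the image. By Lemma \ref{lem:points}(a), $\opi$ is surjective. Let $C\subset\oM$ have closed preimage, and let $z$ be an $L$-limit of a sequence in $C$. We must show that $z\in C$.

Suppose that $z=(P,\emptyset)$; the case $(\emptyset,F)$ is dual. Lift the sequence by Lemma \ref{lem:points}(b). By Lemmas \ref{lem:lift} and \ref{lem:points}(a), suitable translates of a subsequence have an $L$-limit $(\tP,\emptyset)$ over $z$. Hence $z\in C$.

Now let $z=(P,F)$ be two-sided, so that $C$ meets every $D_k$.

\emph{Step 1: a sequence of least volume.} Fix a finite Borel measure $\mu$ on $M$ which is positive on nonempty open sets. Put
\[
m_k=\inf\{\mu(P')+\mu(F'):(P',F')\in C\cap D_k\}.
\]
These numbers increase to a finite limit $m$. Choose $z_n=(P_n,F_n)\in C\cap D_n$ with $\mu(P_n)+\mu(F_n)\leq m+1/n$. Pass to a regular subsequence $\sigma$, still written $\{z_n\}$, with limit $(A,B)$. Then $z\in L(\sigma)$ by \eqref{eq:two}. Fatou's lemma gives
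\begin{equation}\label{eq:fatou}
\mu(A)+\mu(B)\leq m.
\end{equation}

\emph{Step 2: each $C\cap D_k$ contains a point $z'_k=(P'_k,F'_k)$ of $L(\sigma)$.} Consider the increasing open sets
\[
U_j=\oV\setminus\cl\big(\opi^{-1}(\{z_n:n\geq j\})\big).
\]
The image of $U_j$ misses a tail of $\sigma$, so it is not a neighbourhood of $z$. By (FC), some point $\tilde z'\in\opi^{-1}(D_k)$ lies in no $U_j$. Put $z'_k=\opi(\tilde z')$. Since $\opi^{-1}(C)$ is closed, $z'_k\in C$.

The preimage of any diamond around $z'_k$ is a neighbourhood of $\tilde z'$. So that diamond contains $z_n$ for infinitely many $n$. It follows that $P'_k\subset\LS(P_n)$ and $F'_k\subset\LS(F_n)$. Hence $P'_k\subset A$ and $F'_k\subset B$, and $z'_k\in L(\sigma)$ by \eqref{eq:two}.

\emph{Step 3: $A$ and $B$ are indecomposable.} From Step 2 and \eqref{eq:fatou},
\[
m_k\leq\mu(P'_k)+\mu(F'_k)\leq\mu(A)+\mu(B)\leq m.
\]
Therefore $\mu(A\setminus P'_k)\to0$. Let $x\in A$. If $x\notin P'_k$, then $P'_k$ misses the nonempty open set $I^+(x)\cap A$, which does not depend on $k$. So $x\in P'_k$ for all large $k$. Any two points of $A$ thus lie in one IP $P'_k\subset A$, and have a common successor there. This shows that $A$ is an IP. In the same way, $B$ is an IF.

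Consequently $\Max A=\{A\}$ and $\Max B=\{B\}$, so $L(\sigma)$ has only one two-sided point. Hence $z=z'_k\in C$.
\end{proof}

\subsection{Relation with finite chronology}

The next proposition explains how finite chronology produces (FC). It is essentially contained in \cite[Section 4.4]{AH}, whose arguments we follow.

\begin{prop}\label{prop:fc}
Let $(V,G)$ be finitely chronological, and suppose that $\pi(\tP)\sim_S\pi(\tF)$ for every two-sided $(\tP,\tF)\in\oV$. Then the componentwise formula defines an extension, and it satisfies {\rm (FC)}.
\end{prop}

\begin{proof}
We first show that IPs $\tP\subset\tP'\subset I^-(q)$ with the same projection coincide. Let $\{p'_n\}$ generate $\tP'$, and choose $g_n$ with $g_np'_n\in\tP$. As $g_np'_1\ll q$, one value $g$ occurs infinitely often. So $g\tP'\subset\tP\subset\tP'$. Then $g^ip'_1\ll q$ for all $i\geq0$. Hence $g$ has finite order, and the inclusions are equalities.

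Let $z=(P,F)$ be two-sided. Take any lifts $\tP$ and $\tF$, generated by $\{p_k\}$ and $\{q_k\}$. The sets $\{g:p_k\ll gq_k\}$ are nonempty, finite and decreasing. So they equal a fixed set $H$ for large $k$. For $g\in H$ we have $\tP\subset{\downarrow}(g\tF)$. An IP between these two sets projects onto $P$, because $P\in\Max(\downarrow F)$; so it equals $\tP$. Together with the dual argument, this gives $\tP\sim_Sg\tF$.

Since the lifts were arbitrary, one-sided points project to one-sided points. So the componentwise map is defined, and it is surjective. Moreover, for large $k$,
\[
D(\pi(p_k),\pi(q_k))=\bigcup_{g\in H}\opi\big(D(p_k,gq_k)\big).
\]
Indeed, a point on the left has a lift in $D(p_k,gq_k)$ for some $g\in G$, and then $p_k\ll gq_k$. Given a cover as in (FC), Lemma \ref{lem:diamonds} shows that for large $k$ each of these finitely many diamonds lies in one of its members.
\end{proof}

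For a componentwise extension, a divergence at $(\tP,\emptyset)$ requires an IP strictly larger than $\pi(\tP)$, and it yields divergent lifts. So (ND) holds if $\oM$ has no lightlike points in the sense of \cite{AH}, or if there are no divergent lifts. This accounts for the cases (a)--(c) of \cite[Theorem 1.2]{AH}.

\subsection{Proof of Theorem \ref{thm:2}}
Part (i) is Proposition \ref{prop:ND}, and part (ii) is Proposition \ref{prop:FC}. Either side of the final equivalence makes $\opi$ continuous. So that equivalence follows from (i), (ii) and Proposition \ref{prop:chron}. \qed

\section{On the optimality of the results: an example}\label{sec:example}

Neither condition of Theorem \ref{thm:2} is automatic. A map $\oj$ which is not open appears in \cite[Example 5.5]{AH}. Theorem \ref{thm:3} provides coverings with (FC) and without (ND). Here we show that the closure in the continuity criteria is needed.

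\begin{exe}\label{ex:blocks}
The \emph{blocks of level} $n\geq1$ are copies of the rectangle $0<t<30n$, $0<s<10n$, with the metric $-dt^2+ds^2$. They are labelled $v_n$, $w_{k,n}$ for $1\leq k\leq n$, and, if $n\geq2$, $e_n$. Consider the arrows
\[
\begin{array}{lll}
v_n\to v_{n+1},\qquad& w_{k,n}\to w_{k,n+1},\qquad& w_{n,n}\to w_{n+1,n+1},\\
w_{n,n}\to v_{n+1},& v_n\to e_{n+1},& w_{k,n}\to e_{n+1}.
\end{array}
\]
For each arrow $R\to R'$, attach an open unit segment of the top side of $R$ and one of the bottom side of $R'$, and identify them by a translation. We call the result a \emph{door}. The segments on each side are chosen with disjoint closures. On the bottom of $e_{n+1}$, the doors come from
\begin{equation}\label{eq:order}
v_n,\ w_{1,n},\ w_{2,n},\ \dots,\ w_{n,n},\quad\text{in this order from left to right.}
\end{equation}
We obtain a flat spacetime $M$. After adding constants which depend on the level, the coordinates $t$ define a global time function. So $M$ is stably causal.

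To build $V$, take two copies $R^\pm$ of every block. Glue copies with equal signs, except that the arrows $v_n\to e_{n+1}$ become $v_n^\mp\to e_{n+1}^\pm$. The loop $w_{1,1}\to v_2\to e_3\leftarrow w_{1,2}\leftarrow w_{1,1}$ changes the sign. So $V$ is a connected double covering of $M$.
\end{exe}

The centre $c(R)$ of a block is in the future of all its incoming doors and in the past of all its outgoing doors. A future-directed timelike curve follows a directed path of blocks. Hence there are two kinds of IPs. Either an IP \emph{ends} in a block, meaning that it is generated by a chain in that block, or it is generated by the centres along an infinite path. In $M$, the IPs of the second kind are
\[
P=I^-(\{c(w_{n,n})\}_n),\qquad P'=I^-(\{c(v_n)\}_n),\qquad Q_k=I^-(\{c(w_{k,n})\}_n).
\]
In $V$ they are the lifts $P^\pm$, $P'^\pm$ and $Q_k^\pm$. From the arrows, the only strict inclusions among them are $P\subsetneq P'$ and $P^\pm\subsetneq P'^\pm$. The sets $Q_k$ and $P$ agree below level $k$, so
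\begin{equation}\label{eq:QP}
P\in\hat L(\{Q_k\}).
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $\{\tP_n\}\subset\hat V$ and its projection be regular, with limits $\tilde A$ and $A$. Let $\tilde Q\in\Max\tilde A$.
\begin{itemize}
\item[(a)] If almost all $\tP_n$ meet blocks of level at least $N+2$, then $\tilde Q$ does not end in a block of level at most $N$.
\item[(b)] If all $\tP_n$ end in the same block, then $\pi(\tilde Q)\in\Max A$.
\end{itemize}
The time-dual statements also hold.
\end{lemma}

\begin{proof}
(a) Suppose that $\tilde Q$ is generated by a chain $\{p_j\}$ of level at most $N$. Fix $j$. For large $n$, a timelike curve in $\tP_n$ runs from $p_j$ to level $N+2$. It crosses a block $R$ of level $N+1$ from door to door, so $p_j\ll c(R)\in\tP_n$. There are finitely many such blocks. Hence one of them satisfies $p_j\ll c(R)\in\LS(\tP_n)$ for infinitely many $j$. Then $\tilde Q\subsetneq I^-(c(R))\subset\tilde A$, a contradiction.

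(b) Let $\tilde T$ consist of the common block, its incoming doors and the blocks they come from. No two arrows have the same pair of ends, so $\pi$ maps $\tilde T$ isometrically onto its image $T$. Timelike curves with endpoints in $T$ stay in $T$, and $\tP_n\cap\pi^{-1}(T)\subset\tilde T$.

By (a), $\tilde Q$ is generated by a chain in $\tilde T$. An IP $Q'$ with $\pi(\tilde Q)\subset Q'\subset A$ is then generated by a chain in $T$. The lift of this chain to $\tilde T$ generates an IP between $\tilde Q$ and $\tilde A$. That IP equals $\tilde Q$, so $Q'=\pi(\tilde Q)$.

Both arguments remain valid when time and the arrows are reversed.
\end{proof}

\begin{prop}\label{prop:example}
The covering of Example \ref{ex:blocks} has a sequence with divergent lifts. Nevertheless, $\hat\jmath$ is a homeomorphism, the componentwise extension exists, and $\oj$ is a homeomorphism.
\end{prop}

\begin{proof}
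The lower limit of $\{I^-(c(e_n^+))\}$ contains $P^+$, and its upper limit misses $c(v_1^+)\in P'^+$. So $P^+$ is an $\hat L$-limit of this sequence. The other lift $\{I^-(c(e_n^-))\}$ has the $\hat L$-limit $P'^+$. Since $P\subsetneq P'$, these lifts are divergent.

Now let $\{\tP_n\}$ be any divergence of $\hat\pi$, at a point $\tilde Q$. We may assume that it is regular, and we use the notation of Lemma \ref{lem:blocks}. By part (b), only finitely many $\tP_n$ end in each block. By part (a), $\tilde Q$ is of the second kind. As $\pi(\tilde Q)\notin\Max A$, we must have $\pi(\tilde Q)=P$ and $P'\subset A$. Say $\tilde Q=P^+$.

For each $j$, one of the points $c(v_j^\pm)$ is in $\LS(\tP_n)$. So $\tilde A$ contains $P'^+$ or $P'^-$. By the maximality of $P^+$, it contains $P'^-$.

Fix $j$. For large $n$, the set $\tP_n$ contains $c(v_1^-)$ and $c(w_{j,j}^+)$, and hence a common successor $p$ of both. The arrows force $p$ to lie in a block $e_m^+$, where $m=m(n)\to\infty$. The past cone of $p$ meets the door from $v_{m-1}^-$, and also a door from $w_{k,m-1}^+$ with $k\geq j$. This cone cuts the bottom of the block in an interval. By \eqref{eq:order}, it meets the door from $w_{j,m-1}^+$ too. Thus $c(w^+_{j,m-1})\in\tP_n$.

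It follows that $Q_j\subset A$, and so $Q_j\in\Max A$, for every $j$. By \eqref{eq:QP}, $P\in\cl(\Max A)$. So no divergence is essential, and $\hat\jmath$ is a homeomorphism.

Next, let $(\tP,\tF)\in\oV$ be two-sided. Each component is generated by a chain inside a single block. If $\{q_n\}$ generates $\tF$, then $\{I^-(q_n)\}$ and its projection are regular, with limits $\downarrow\tF$ and $\downarrow\pi(\tF)$. Lemma \ref{lem:blocks}(b) and its dual therefore give $\pi(\tP)\sim_S\pi(\tF)$. Since $G$ is finite, Proposition \ref{prop:fc} provides the componentwise extension and (FC).

It remains to check (ND). The IPs of the second kind have empty common future. So for a divergence at $(\tilde Q,\emptyset)$, the argument above gives $\pi(\tilde Q)=P$ and $(Q_j,\emptyset)\in L(\sigma)$ for all $j$. Hence $(P,\emptyset)\in\cl L(\sigma)$. Finally, every IF starts in a block. A sequence of IFs with nonempty lower limit has a subsequence starting in a single block. By the dual of Lemma \ref{lem:blocks}(b), there is no divergence at a point $(\emptyset,\tF)$. Theorem \ref{thm:2} now applies.
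\end{proof}

\section{A physical application: spatial quotients of Robertson--Walker spacetimes}\label{sec:RW}

The substitution $dt=d\tau/\sqrt{\alpha(\tau)}$ makes the metric $-d\tau^2+\alpha(\tau)g_\Sigma$ conformal to $-dt^2+g_\Sigma$ on $I\times\Sigma$, where $I=(a,b)$. The integral conditions of \cite[Section 6]{AH} say that $I$ is bounded. The c-completion is conformally invariant, so we work with the product. There, $(t,x)\ll(t',x')$ if and only if $d(x,x')<t'-t$.

We recall what we need about its completion; see \cite{AF,FH}. For a function $f$ on $\Sigma$, put $P(f)=\{(t,x):t<f(x)\}$. A chain $(t_n,x_n)$ generates $P(f)$, where $f$ is the increasing limit of $t_n-d(\cdot,x_n)$. This limit is $1$-Lipschitz or identically $\infty$. If such functions $f_n$ converge pointwise to $f$, then $\{P(f_n)\}$ is regular with limit $P(f)$.

If $t_n\to s<\infty$, then $x_n$ converges to a point $\xi$ of the Cauchy completion $\Sigma_C$, and the IP is $P_{s,\xi}=P(s-d(\cdot,\xi))$. For $s<b$, its common future is the IF $F_{s,\xi}=\{t>s+d(x,\xi)\}$, whose common past is $P_{s,\xi}$. All other IPs have $\sup t=b$ and empty common future. Thus the two-sided points are parametrized by $I\times\Sigma_C$.

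On this set the topology is the product topology. Indeed, diamonds are open in the product. Moreover, if $d(x,\xi)<\varepsilon$, the diamond with vertices $(s\mp\varepsilon,x)$ contains $(s,\xi)$, and it shrinks to that point as $\varepsilon\to0$.

\begin{prop}\label{prop:static}
In the setting of Theorem \ref{thm:3}, the componentwise extension exists and satisfies {\rm (FC)}. If $b<\infty$, or if $\Sigma$ has finite diameter, it has no divergence at points $(\tP,\emptyset)$.
\end{prop}

\begin{proof}
The covering extends to a $1$-Lipschitz map $\pi_C:\tilde\Sigma_C\to\Sigma_C$. Projecting chains shows that the two-sided point $(s,\tilde\xi)$ goes to $(s,\pi_C(\tilde\xi))$. The conditions $\sup t=b$ and $\inf t=a$ are preserved too. So the extension exists.

Each point of $\Sigma_C$ is the endpoint of a curve of finite length in $\Sigma$. Lifting this curve shows that $\pi_C$ is surjective. Now suppose that $d(\pi_C(\tilde\xi),\eta)<\varepsilon$, and take $\tilde x\in\tilde\Sigma$ with $d(\tilde x,\tilde\xi)<\varepsilon$. A curve of length less than $2\varepsilon$ runs from $\pi_C(\tilde x)$ to $\eta$. Its lift from $\tilde x$ ends at a preimage of $\eta$ within $3\varepsilon$ of $\tilde\xi$. So $\pi_C$ is open. Hence (FC) holds with a single member of the cover: any one containing a preimage of $z$.

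If $b<\infty$, the inclusion $P_{b,\xi}\subset P_{s,\eta}$ implies $b\leq s-d(\xi,\eta)$, and so it is an equality. If $b=\infty$ and $\Sigma$ has finite diameter, the only IP of $M$ with $\sup t=\infty$ is $M$. In both cases no IP strictly contains $\pi(\tP)$.
\end{proof}

The \emph{cone} over a connected Riemannian manifold $N$ is $(0,\infty)\times N$ with the metric $dr^2+r^2g_N$.

\begin{prop}\label{prop:cone}
Let $b=\infty$, and let $\tilde\Sigma\to\Sigma$ be the cone over a regular Riemannian covering $\tilde N\to N$. Then $\opi$ has no divergence at points $(\tP,\emptyset)$.
\end{prop}

\begin{proof}
We first describe the IPs over any cone. Put $\delta=\min\{d_N,\pi\}$. The distance is given by
\[
d((r,v),(\rho,u))^2=r^2+\rho^2-2r\rho\cos\delta(u,v)
\]
\cite[Section 3.6]{BBI}. So the Cauchy completion is the cone over $N_C$ together with the vertex. For $u\in N_C$, define
\[
\phi_{\rho,u}=\rho-d(\cdot,(\rho,u))\quad(0\leq\rho<\infty),\qquad \phi_{\infty,u}(r,v)=r\cos\delta(u,v).
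\]
The value at each point is nondecreasing in $\rho$ and continuous in $(\rho,u)\in[0,\infty]\times N_C$. Also $|\phi_{\rho,u}|\leq r$ and $\phi_{\rho,u}\leq\rho$. The IPs with $\sup t<\infty$ have the form $P(c+\phi_{\rho,u})$ with $\rho<\infty$. The sets $P(c+\phi_{\infty,u})$ are increasing unions of these, so they are IPs as well.

\emph{Claim.} Suppose that an IP $Q$ with $\sup t=\infty$ lies in $\LI(P(c_n+\phi_{\rho_n,u_n}))$, where $c_n\leq C$. Then $\rho_n\to\infty$, and $u_n$ converges in $N_C$.

To see this, let $(t_k,r_k,v_k)$ generate $Q$. For fixed $k$ and large $n$,
\[
t_k<C+\min\{\rho_n,\ r_k\cos\delta(u_n,v_k)\}.
\]
Hence $\rho_n\to\infty$ and $r_k\to\infty$. Since $t_k-r_k$ increases, we also get $\cos\delta(u_n,v_k)>1-C'/r_k$ for large $n$, with $C'$ independent of $k$. So $\{u_n\}$ is Cauchy, and the claim follows.

Apply this to the chain itself, with $c_k=t_k-r_k$. If $c_k\to\infty$, then $Q$ is the whole spacetime. Otherwise $Q=P(c+\phi_{\infty,u})$. Thus every proper IP has parameters $(c,\rho,u)$. Projection from $V$ to $M$ keeps $c$ and $\rho$, and replaces $u$ by its image in $N_C$. This is known for finite $\rho$, and follows for $\rho=\infty$ by taking unions.

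Now let $(\tP,\emptyset)\in L(\{(\tP_n,\tF_n)\})$. There is no divergence if $\tP=V$, so assume $\tP\neq V$. For large $n$ we can write $\tP_n=P(c_n+\phi_{\rho_n,u_n})$. The $c_n$ are bounded, since otherwise the upper limit would be the IP $V$, or the lower limit would be empty. By the claim, a subsequence of the parameters converges to some $(c,\infty,u)$. By maximality, $\tP=P(c+\phi_{\infty,u})$. The projected parameters converge too. So the projected subsequence has limit $\pi(\tP)$, and there is no divergence.
\end{proof}

\begin{exe}\label{ex:string}
The straight cosmic string has the metric
\[
-dt^2+d\varrho^2+\kappa^2\varrho^2d\varphi^2+dz^2,\qquad \varrho>0,\quad \varphi\in\R/2\pi\mathbb Z,
\]
with $\kappa>0$ constant. Its fibre is the cone over $(0,\pi)\times\mathbb S^1$ with the metric $d\psi^2+\kappa^2\sin^2\psi\,d\varphi^2$. Let $V$ be the universal covering, where $\varphi\in\R$. By Theorem \ref{thm:2}, the last two propositions and their duals, $\oj$ is a homeomorphism.

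However, $(V,G)$ is not finitely chronological, because the points with $\varrho=1$ and $z=0$ are at mutual distance at most $2$. There are also divergent lifts. Let $p_n$ have coordinates $(t,\varrho,\varphi,z)=(n,n,2\pi n,0)$. For large $n$, its spatial distance to a given point is $\sqrt{(\varrho+n)^2+z^2}$. So $\{I^-(p_n)\}$ is regular with limit $\{t<-\varrho\}$. The limit of the projected sequence is a single IP with $\sup t=\infty$. This is an essential divergence of $\hat\pi$. Thus the c-completion commutes with this quotient, although the future completion does not.
\end{exe}

Finally, let $\tilde\Sigma$ be complete, simply connected and nonpositively curved, with base point $o$. The \emph{limit set} $\Lambda$ consists of the points at infinity where the orbit $Go$ accumulates. A point $\xi\in\Lambda$ is \emph{conical} if infinitely many points of $Go$ lie within a bounded distance of the ray $[o,\xi)$. In curvature at most $-1$, we call $G$ \emph{convex cocompact} if all its limit points are conical. See \cite{Bow} for the usual equivalent formulations.

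The proof below describes Busemann functions of the quotient as suprema over $G$, as is done for horoboundaries in \cite{DPS}. Quotients of low-dimensional Minkowski space by a translation were already discussed by Harris \cite{H,H2}.

\begin{prop}\label{prop:hadamard}
Let $b=\infty$.
\begin{itemize}
\item[(a)] If $\tilde\Sigma$ is Euclidean space and $G$ is neither trivial nor cocompact, then {\rm (ND)} fails.
\item[(b)] Let $\tilde\Sigma$ have curvature at most $-1$. If {\rm (ND)} holds, then $G$ is convex cocompact. If $G$ is convex cocompact, there is no divergence at points $(\tP,\emptyset)$.
\end{itemize}
\end{prop}

\begin{proof}
The functions $\beta_\eta=d(o,\eta)-d(\cdot,\eta)$ extend continuously to all $\eta$ in the compact space $\tilde\Sigma\cup\partial_\infty\tilde\Sigma$ \cite[Chapter II.8]{BH}. By compactness, every IP other than $V$ is some $P(c+\beta_\eta)$. For $\eta$ at infinity this set is an IP with $\sup t=\infty$, being an increasing union of IPs along a ray. Its projection, for any $\eta$, is $P(c+\beta^G_\eta)$, where
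\[
\beta^G_\eta(\pi(x))=\sup_{g\in G}\beta_\eta(gx).
\]

We shall use the following obstruction:
\begin{itemize}
\item[$(*)$] If $\xi$ is a point at infinity with $\beta_\xi^G$ finite, and $\eta_n\to\xi$ with $\beta^G_{\eta_n}(\pi(o))\to\infty$, then (ND) fails.
\end{itemize}
Indeed, fix $c\in I$. The points of $\oV$ with first components $P(c+\beta_{\eta_n})$ have the $L$-limit $(P(c+\beta_\xi),\emptyset)$, whose projection is not $(M,\emptyset)$. A regular subsequence $\sigma$ of their projections has a limit $(M,B)$. Every point of $M$ precedes every point of $B$, so $B=\emptyset$. Hence $L(\sigma)=\{(M,\emptyset)\}$, which is closed.

(a) By the Bieberbach theorems \cite[Section 5.4]{R}, $G$ preserves an affine subspace $E$ and acts cocompactly on it. Here $E$ is a proper subspace, and it is not a point because the action is free. Take the origin $o$ in $E$. For a unit vector $\xi$ we have $\beta_\xi=\langle\xi,\cdot\rangle$. So $\beta_\xi^G$ is finite if $\xi\perp E$, and infinite otherwise. Every normal direction is a limit of non-normal ones, so $(*)$ applies.

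(b) Assume (ND). Let $\mathcal D$ be the closure, in the compactification, of the Dirichlet domain $\{x:d(o,x)\leq d(go,x)\text{ for all }g\}$. For $\xi\in\mathcal D$ we have $\beta_\xi(go)\leq0$ for all $g$. For $\xi\in\Lambda$ there are points $\eta_n=g_no\to\xi$, and $\beta^G_{\eta_n}(\pi(o))\geq d(o,g_no)\to\infty$. By $(*)$, $\mathcal D\cap\Lambda=\emptyset$.

Let $\xi\in\Lambda$. Take points $y_k\to\xi$ on $[o,\xi)$, and $h_k\in G$ with $h_ky_k\in\mathcal D$. Suppose that a subsequence of $\{h_ky_k\}$ tends to a point $\eta$ at infinity. The point $h_ky_k$ lies on $[h_ko,h_k\xi)$. Triangles are uniformly thin, so it lies within a bounded distance of $[o,h_ko]$ or of $[o,h_k\xi)$. Hence a subsequence of $\{h_ko\}$ or of $\{h_k\xi\}$ tends to $\eta$. This gives $\eta\in\mathcal D\cap\Lambda$, which is impossible. So $d(y_k,h_k^{-1}o)$ is bounded, and $\xi$ is conical.

Conversely, let $G$ be convex cocompact, and let $(\tP,\emptyset)\in L(\{(\tP_n,\tF_n)\})$. We may assume $\pi(\tP)\neq M$. Write $\tP_n=P(c_n+\beta_{\eta_n})$ for large $n$. As for cones, the $c_n$ are bounded. Along a subsequence, $c_n\to c$ and $\eta_n\to\xi$. Then $\xi$ is at infinity, and $\tP=P(c+\beta_\xi)$ by maximality. At a conical point $\beta^G_\xi$ is infinite, so $\xi\notin\Lambda$.

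Fix $x\in\tilde\Sigma$. The number $\frac12(\beta_{\eta_n}(gx)+d(o,gx))$ is the Gromov product of $\eta_n$ and $gx$ at $o$. It is bounded uniformly in $g$ and in large $n$; otherwise some sequence in $Gx$ would tend to $\xi$. Thus
\[
\beta_{\eta_n}(gx)\leq C-d(o,gx),
\]
and the same bound holds for $\beta_\xi$. So all the suprema are attained on one finite subset of $G$. It follows that $\beta^G_{\eta_n}\to\beta^G_\xi$ pointwise. The projected subsequence has limit $\pi(\tP)$, and there is no divergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Part (i) follows from Propositions \ref{prop:static}, \ref{prop:FC} and \ref{prop:chron}. By Theorem \ref{thm:2}, $\oj$ is then a homeomorphism exactly when (ND) holds. This condition is checked separately at the points $(\tP,\emptyset)$ and, by time reversal, at the points $(\emptyset,\tF)$. A finite end of $I$ gives no divergence, by Proposition \ref{prop:static}. At an infinite end, Propositions \ref{prop:static} and \ref{prop:cone} give (ii). Part (iii) follows from Proposition \ref{prop:hadamard}, since the cocompact Euclidean case is contained in (ii) and the case of the trivial group is immediate. \qed

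\end{document}
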